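# A short proof of the weak compactness of polarized Kähler Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Chen–Wang compactness theorem for polarized Kähler Ricci flows. One linear equation makes each time slice almost isometric to a weighted manifold with Ricci curvature bounded below. Stokes' formula then excludes singularities of codimension less than four. Holomorphic sections give the variety structure and compare different times. The Hamilton–Tian conjecture follows as an application.

## 1. Introduction

This paper returns to the weak compactness theorem of Chen and Wang [CW]. For Kähler Einstein manifolds, such a theorem rests on the work of Cheeger, Colding, Tian and Naber on the metric structure, and of Donaldson and Sun on the complex structure. Along the flow no Ricci bound is available, so these theories do not apply directly. In [CW] they are rebuilt on singular Calabi–Yau spaces and carried to the flow by a canonical neighborhood theorem. Bamler [Ba] later treated the metric structure of general Ricci flows with bounded scalar curvature.

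Two more recent approaches concern the anti-canonical flow on a Fano manifold. Wang and Zhu [WZ] start from the partial $C^0$-estimate of [LS]. They obtain the limit soliton, and the codimension of its metric singularities when it is Einstein. The closest work to ours is that of Tian, Q. Zhang, Z. Zhang, M. Zhu and X. Zhu [T+]. They combine the Kato type bound for $|Ric|^2$ from [TZ] with a conformal change inspired by Carron, Mondello and Tewodrose [CMT]. They prove an integral Laplace comparison for the new metric, and then extend the Cheeger–Colding and Cheeger–Colding–Tian theories to it.

We start from the same two ideas, but we have no comparison theory to extend. Integration by parts shows that the solution of $W-\Delta W=1+|Ric|^2$ on a time slice is bounded. The metric $W^{2\epsilon}g$, with the measure $W^{2\epsilon}dv$, then has a pointwise Bakry–Émery lower bound in a dimension close to $2n$. Beyond the basic comparison inequalities, we need only two known facts about such spaces (Theorem 3.4). We use no pseudolocality, reduced volume, Gaussian bounds for the flow or quantitative stratification, and no result of [CW].

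A *polarized Kähler Ricci flow* $\mathcal{LM}$ consists of a compact connected complex manifold $(M^n,J)$, a holomorphic line bundle $L$, and Hermitian metrics $h(t)$, $|t|<T$, whose curvature forms are Kähler and solve
$$\partial_t\omega=-Ric+\lambda\omega .$$
The function $u=-\partial_t\log h$, written $\dot\varphi$ in [CW], satisfies $\sqrt{-1}\partial\bar\partial u=\lambda\omega-Ric$. Let $\mathscr K(n,A)$ be the class of flows with $T\ge2$ such that at every time
$$C_S+\mathrm{Vol}(M)^{-1}+\operatorname{osc}u+\sup|R-n\lambda|+|\lambda|\le A. \tag{1.1}$$
Here $C_S$ is the Sobolev constant and $R$ is the complex scalar curvature.

**Theorem 1.1 (Weak compactness).** *Let $\mathcal{LM}_i\in\mathscr K(n,A)$ and $x_i\in M_i$. Along a subsequence with $T_i\to\bar T\le\infty$, there is a pointed normal analytic variety $(\bar M,\bar x)$, with regular part $\mathcal R$ and singular part $\mathcal S$, and a polarized Kähler Ricci flow $(\bar g(t),\bar J,\bar L,\bar h(t))$, $|t|<\bar T$, on $\mathcal R$, with the following properties.*

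1. *For each $t$, the completion of $(\mathcal R,\bar g(t))$ is $\bar M$, and it is the pointed Gromov–Hausdorff limit of $(M_i,x_i,g_i(t))$. The approximation maps do not depend on $t$. On $\mathcal R\times(-\bar T,\bar T)$ the convergence of $(g_i,J_i,L_i,h_i)$ is smooth.*
2. *For each $t$, $\mathcal S$ is the set of points with no Euclidean tangent cone, and it has Minkowski codimension at least $4$ with respect to $\bar g(t)$.*
3. *$\bar M$ has log terminal singularities, and a power of $\bar L$ extends to a line bundle on $\bar M$. If $\bar M$ is compact, this bundle is ample and $\bar M$ is projective.*

This contains the main structure theorem of [CW] (Theorem 1.5 there). The hypothesis made there, that the diameters are bounded or $\sup|R|\to0$, is not needed.

The bound on $\lambda$ is not displayed in the definition in [CW], but it is used as part of it (cf. Section 4.2 there). It cannot be dropped. Take squares of hyperbolic curves of large genus, with bounded geometry and a uniform spectral gap, polarized by bundles of degree one. They satisfy the other bounds and shrink to a point.

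**Corollary 1.2 (Hamilton–Tian conjecture).** *Let $g(t)$ be an anti-canonical Kähler Ricci flow on a Fano manifold, and let $s_i\to\infty$. A subsequence of $g(s_i+t)$ converges as above to a shrinking Kähler Ricci soliton on a $\mathbb Q$-Fano variety.*

Several steps adapt known arguments. Lemma 2.2 uses a device of Bamler and Zhang [BZ], and Proposition 3.2 is the time change of [CMT]. The degree argument in Proposition 3.6 is a variant of Colding's [Co]. The slicing in Proposition 3.8 comes from [CCT], though Lipschitz slices suffice here. Section 4 follows the strategy of Donaldson and Sun [DS]; see also [Zh] for shrinkers. Holomorphic sections are used to compare different times in [CW] and [WZ].

Section 2 contains two applications of the maximum principle. Section 3 treats the metric structure of time slices, and Section 4 the line bundle and variety structures. Theorem 1.1 is proved in Section 5 and Corollary 1.2 in Section 6.

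## 2. Estimates along the flow

For $n=1$ the curvature is bounded and the theorem follows from Hamilton's compactness theorem. So let $m=2n\ge4$. We use the Sobolev and volume bounds only through their consequence (cf. [He, Lemma 2.2])
$$|B(x,r)|\ge\kappa r^m,\qquad 0<r\le1. \tag{2.1}$$

Fix $I=[-b,b]\subset(-T,T)$. Constants $C,c>0$ depend on $n$, $A$, $b$ and a lower bound for $T-b$. When an argument looks back in time, earlier estimates are applied on a slightly larger interval.

Norms and $\Delta$ are Riemannian, and $\Box=\partial_t-\frac12\Delta$. We have
$$-\partial_tg=E:=Ric-\lambda g=-\tfrac12\big(\nabla^2u+\nabla^2u(J\cdot,J\cdot)\big),\qquad |\Delta u|\le2A. \tag{2.2}$$
For every function $f$,
$$\Box|\nabla f|^2=-|\nabla^2f|^2-\lambda|\nabla f|^2+2\langle\nabla f,\nabla\Box f\rangle,\qquad \Box\Delta f=\langle E,\nabla^2f\rangle+\Delta\Box f. \tag{2.3}$$

The curvature determines $h(t)$ up to a factor depending on $t$. We fix it by requiring $\sup u(\cdot,0)=0$ and $\Box u=\lambda u$. Then $|u|\le C$ on $I$. The normalization of [CW] differs by a factor whose logarithm is bounded in $C^{1,1}(I)$, and hence subconverges. Since $\partial_tdv=\frac12\Delta u\,dv$, both the volume forms and the metrics $h(t)$ at different times in $I$ are uniformly equivalent.

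**Lemma 2.1 (Gradient estimates).** *At each time in $I$ we have $|\nabla u|\le C$, and every $\sigma\in H^0(M,L^k)$ satisfies*
$$\sup|\nabla\sigma|\le C\sqrt k\,\sup|\sigma|,\qquad \sup|\sigma|\le Ck^{n/2}\|\sigma\|_{L^2}.$$

*Proof.* Let $\tau=c/k$. Suppose that on $[t-\tau,t]$ we have $0\le P\le S$ for a constant $S$, and $Q\geq 0$, with
$$\Box P\le-\tfrac12Q+CkS,\qquad \Box Q\le CkQ+Ck^2S.$$
The maximum principle for $(s-t+\tau)Q+C_1P$, where $s$ is the time and $C_1$ is large, gives $Q(t)\le CkS$.

By (2.3) this applies to $(P,Q)=(u^2,|\nabla u|^2)$ with $k=1$. It then applies to $(|\sigma|^2,|\nabla\sigma|^2)$ with $S=C\sup|\sigma|^2_{h(t)}$. Indeed, the Ricci term in the Bochner formula cancels against $\partial_tg$, and the time derivative of the connection is $-k\partial u$.

Consequently $|\sigma|\ge\frac12\sup|\sigma|$ on some ball of radius $c/\sqrt k$, and (2.1) gives the last inequality. ∎

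**Lemma 2.2 (One-sided distance estimate).** *If $s<t$ lie in $I$, $t-s\le1$ and $d_t(x,y)\le2$, then*
$$d_s(x,y)\le d_t(x,y)+C\sqrt{t-s}.$$

*Proof.* Solve $\Box f=0$ starting at time $s$ from a smooth function with $|\nabla f|\le1$. By (2.3), $|\nabla f|\le e^{C(t'-s)}$ at time $t'$, and $\Box\Delta u=-|E|^2+\lambda\Delta u$. For $\tau\le t-s$, consider on $[s,s+\tau]$ the function
$$G=\pm(t'-s)\Delta f+\tau^{1/2}|\nabla f|^2+\tau^{3/2}\Delta u .$$
It satisfies
$$\Box G\le\sqrt m\,|\nabla^2f|+\tau|E||\nabla^2f|-\tau^{1/2}|\nabla^2f|^2-\tau^{3/2}|E|^2+C\tau^{1/2}\le C\tau^{-1/2}.$$
Hence $|\Delta f|\le C\tau^{-1/2}$ at time $s+\tau$. Integrating in time gives $|f(\cdot,t)-f(\cdot,s)|\le C\sqrt{t-s}$. Now let $f(\cdot,s)$ approach $d_s(x,\cdot)$. ∎

## 3. Metric structure of time slices

### 3.1 A conformal metric with a lower Ricci bound

In this subsection the time $t\in I$ is fixed.

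**Proposition 3.1 (Bounded conformal factor).** *The solution of $W-\Delta W=1+|Ric|^2$ satisfies $1\le W\le C$.*

*Proof.* Let $e^{-\phi}$ be the heat kernel of the fixed metric $g$ at time $\tau$, based at $x$. Put
$$d\nu=e^{-\phi}dv,\qquad \mathcal F=\int|\nabla\phi|^2d\nu,\qquad D=\int|\nabla^2\phi|^2d\nu .$$
The Bochner formula gives
$$\mathcal F'=-2D-2\int Ric(\nabla\phi,\nabla\phi)\,d\nu .$$

We use the identity $\int\operatorname{div}Y\,d\nu=\int\langle Y,\nabla\phi\rangle d\nu$ twice. With $Y=|\nabla\phi|^2\nabla\phi$, it gives
$$\mathcal F^2\le\int|\nabla\phi|^4d\nu\le CD .$$
With $Y=\langle\nabla u,V\rangle V$, where $V=\nabla\phi$ or $J\nabla\phi$, it gives
$$\Big|\int\nabla^2u(V,V)\,d\nu\Big|\le C\int\big(|\nabla\phi||\nabla^2\phi|+|\nabla\phi|^3\big)d\nu\le CD^{3/4}.$$
By (2.2) we obtain $\mathcal F'\le-D+C\le-c\mathcal F^2+C$, so $\mathcal F\le C(1+\tau^{-1})$. Therefore every vector field $Y$ satisfies
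$$|e^{\tau\Delta}\operatorname{div}Y|(x)\le\mathcal F^{1/2}\sup|Y|\le C(1+\tau^{-1/2})\sup|Y|.$$
Integrating against $e^{-\tau}d\tau$ yields $|(1-\Delta)^{-1}\operatorname{div}Y|\le C\sup|Y|$.

The Bochner formula for $u$, together with $|Ric|\le|\nabla^2u|+C$ and the bounds on $\nabla u$ and $\Delta u$, gives
$$|Ric|^2\le2\Delta|\nabla u|^2-4\operatorname{div}(\Delta u\,\nabla u)+C.$$
Apply the positive operator $(1-\Delta)^{-1}$. The divergence term has just been bounded. The first term is bounded because $(1-\Delta)^{-1}\Delta=(1-\Delta)^{-1}-1$. ∎

For a weighted manifold $(M^m,\tilde g,\tilde\mu=e^{-w}d\tilde v)$ and $N>m$, set
$$Ric_N=\widetilde{Ric}+\tilde\nabla^2w-\frac{dw\otimes dw}{N-m}.$$
If $Ric_N\ge-K\tilde g$, the Bishop–Gromov inequality holds in dimension $N$ [Lo]. The local Poincaré inequality and the segment inequality hold as well [CC, vR]. The latter says that for $f\ge0$ and $B=B(x,r)$,
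$$\int_{B\times B}\int_{\gamma_{yz}}f\;\le\; C(N,K,r)\,\tilde\mu(B)\int_{B(x,2r)}f\,d\tilde\mu,$$
where $\gamma_{yz}$ is a minimizing geodesic from $y$ to $z$.

**Proposition 3.2 (Weighted Ricci bound).** *For $0<\epsilon\le\frac1{2m}$, the metric $\tilde g=W^{2\epsilon}g$ with the measure $\tilde\mu=W^{2\epsilon}dv$ satisfies*
$$Ric_N\ge-C\epsilon^{-1}\tilde g,\qquad N=m+2(m-2)^2\epsilon .$$

*Proof.* Put $f=\epsilon\log W$, so that $w=(m-2)f$. The conformal change formulas are
$$\widetilde{Ric}=Ric-(m-2)(\nabla^2f-df\otimes df)-\big(\Delta f+(m-2)|\nabla f|^2\big)g,$$
$$\tilde\nabla^2f=\nabla^2f-2\,df\otimes df+|\nabla f|^2g .$$
The Hessians cancel in $Ric_N$, which leaves
$$Ric_N=Ric-(\Delta f)g-\Big(m-2+\frac1{2\epsilon}\Big)df\otimes df\ \ge\ -\Big(|Ric|+\epsilon\frac{\Delta W}{W}\Big)g .$$
Since $-\Delta W/W\ge c|Ric|^2-1$, the right side is at least $-C\epsilon^{-1}g\ge-C\epsilon^{-1}\tilde g$. ∎

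Write $\mathcal V(x,r)=|B(x,r)|/(\omega_mr^m)$, where $\omega_m$ is the volume of the Euclidean unit ball.

**Corollary 3.3 (Almost monotone volume ratio).** *For $0<r'\le r\le1$ we have $\mathcal V(x,r)\le e^{Cr}\mathcal V(x,r')$. In particular $\mathcal V(x,r)\le C$.*

*Proof.* Take $\epsilon=r/2m$. Distances and measures change by factors between $1$ and $e^{Cr}$, while $N-m\le Cr$ and $Kr^2\le Cr$. So Bishop–Gromov gives the claim for $r'\ge r/2$. Iterate over dyadic scales. ∎

We quote two facts of Cheeger and Colding [CC] in their weighted form.

**Theorem 3.4 (Cones and splitting maps).** *Let $(M_i^m,\tilde g_i,\tilde\mu_i,x_i)$ be closed weighted manifolds with $Ric_{N_i}\ge-K_i\tilde g_i$, where $N_i\to m$ and $K_i\to0$. Suppose they converge to $(X,d,\mu,x)$ in the pointed measured Gromov–Hausdorff sense.*

*(a) If $r^{-m}\mu(B(x,r))$ is a positive constant, then $X$ is a metric cone with vertex $x$.*

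*(b) If $(X,x)=(\mathbb R^m,0)$, there are smooth, uniformly Lipschitz maps $b_i:B(x_i,4)\to\mathbb R^m$, converging uniformly to the identity, such that*
$$\int\Big(|\nabla^2b_i|^2+\sum_{\alpha,\beta}\big|\langle\nabla b_i^\alpha,\nabla b_i^\beta\rangle-\delta_{\alpha\beta}\big|\Big)d\tilde\mu_i\to0 .$$

The limit is an $RCD(0,m)$ space by stability [GMS]. Part (a) is [DG, Theorem 1.1]. Part (b) is the existence of harmonic splitting maps [BPS, Section 3].

### 3.2 Regular points

By Anderson's gap theorem [An], there is $\delta=\delta(n)>0$ such that a complete Ricci flat $m$-manifold is flat if all volume ratios at one point are at least $1-2\delta$.

We shall use the following remark twice. If the metrics are scaled up by factors tending to infinity, then $|\nabla u|$ and $\lambda$ tend to zero. By (2.2), $Ric$ tends to zero weakly, so any smooth local limit is Ricci flat.

**Proposition 3.5 ($\epsilon$-regularity).** *There are $r_0,c>0$ with the following property. If $t\in I$, $r\le r_0$ and $\mathcal V_t(x,r)\ge1-\delta$, then $|Rm|\le(cr)^{-2}$ on $B_t(x,cr)\times[t-(cr)^2,t]$.*

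*Proof.* For small $\eta$ and $s\le t$, put
$$\psi(y,s)=\eta r-d_s(x,y)-\sqrt{t-s}.$$
If $\psi(y,s)\ge0$, Lemma 2.2 gives $B_t(x,r)\subset B_s(y,(1+C\eta)r)$. Fix $\eta$ and $r_0$ small. Comparing volume forms and using Corollary 3.3, we get
$$\mathcal V_s(y,r')\ge1-2\delta\quad\text{for all }r'\le r. \tag{3.1}$$
Lemma 2.2 also gives $\psi\ge\psi(y,s)-C\ell$ on $B_s(y,\ell)\times[s-\ell^2,s]$, for $\ell\le r$. Applied at $(x,t)$, this shows that it suffices to bound $\psi^2|Rm|$ on $\{\psi\ge0\}$.

Suppose its maxima are unbounded along a sequence. Let them be attained at $(y_i,s_i)$, and put $Q_i=|Rm|(y_i,s_i)$. Then $|Rm|\le4Q_i$ on the above cylinder with $\ell=\psi(y_i,s_i)/2C$, and $\ell^2Q_i\to\infty$. By Shi's estimates and (2.1), a subsequence of $(M_i,Q_ig_i(s_i),y_i)$ converges smoothly to a complete nonflat manifold. This limit is Ricci flat, so (3.1) contradicts the gap theorem. ∎

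A *rescaled slice* is a manifold $(M,kg(t))$ with $t\in I$ and $k\ge1$. A *limit space* is a pointed measured Gromov–Hausdorff limit $(X,d,\mu)$ of rescaled slices $(M_i,k_ig_i(t_i))$. It is a *blowup limit* if $k_i\to\infty$. We realize each convergence inside one ambient metric space.

By (2.1) and Corollary 3.3, limits exist along subsequences, and
$$cr^m\le\mu(B(p,r))\le Cr^m,\qquad r\le1. \tag{3.2}$$
The density $\mathrm v(p)=\lim_{r\to0}\mu(B(p,r))/(\omega_mr^m)$ exists by Corollary 3.3. A diagonal argument shows that tangent spaces of limit spaces are blowup limits.

The curvature radius of a rescaled slice is
$$\mathbf r(x)=\sup\{r\le1:\ |Rm|\le r^{-2}\text{ on }B(x,r)\}.$$
It is 1-Lipschitz, so we may assume that it converges to a function $\mathbf r$ on $X$. Put $\mathcal R=\{\mathbf r>0\}$ and $\mathcal S=X\setminus\mathcal R$.

Where $\mathbf r$ is bounded below, so is the injectivity radius, by (2.1). Proposition 3.5 then applies at a definite scale, and Shi's estimates bound all derivatives of the curvature. Thus, along a subsequence, the metrics and complex structures converge smoothly on $\mathcal R$. In a blowup limit, $\mathcal R$ is Ricci flat.

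**Proposition 3.6 (Tangent cones).** *Every tangent space of a limit space is a metric cone. Moreover, the following are equivalent:*

*(i) $p\in\mathcal R$;*

*(ii) some tangent cone at $p$ is $\mathbb R^m$;*

*(iii) $\mathrm v(p)>1-\delta$.*

*Proof.* With $\epsilon_i=k_i^{-1/2}$, Proposition 3.2 presents every blowup limit as a limit of the kind in Theorem 3.4. In a tangent space at $p$, all balls centered at the base point have volume ratio $\mathrm v(p)$. So it is a cone.

Clearly (i) implies (ii), and (iii) implies (i) by Proposition 3.5. Assume (ii), take the maps $b_i$ of Theorem 3.4(b), and put $\mathcal J_i=\det db_i$. Then $\mathcal J_i^2\to1$ and $\nabla\mathcal J_i\to0$ in $L^1$. By the Poincaré inequality, along a subsequence $\mathcal J_i\to\pm1$ in $L^1(B(x_i,\frac32))$.

The map $b_i$ is proper over the unit ball. For every test function $\beta$ supported there,
$$\int\beta(b_i)\,\mathcal J_i\,d\tilde v_i=\deg(b_i)\int\beta\,dx .$$
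So on the unit ball the limit measure is an integer multiple of Lebesgue measure. It is not zero, and hence $\mathrm v(p)\ge1$. ∎

### 3.3 Size of the singular set

Let $N_\rho(Z)$ denote the $\rho$-neighborhood of $Z$.

**Lemma 3.7 (Avoiding small sets).** *Let $Z$ be closed in a limit space $X$, with $\mu(N_\rho(Z)\cap B)=o(\rho)$ for every ball $B$. Then any $p,q\notin Z$ are joined in $X\setminus Z$ by curves of length arbitrarily close to $d(p,q)$.*

*Proof.* Fix $\epsilon$, and fix small balls about $p$ and $q$ away from $Z$. Apply the segment inequality on the weighted manifolds of Proposition 3.2 to the indicator of $N_{2\rho}(Z)$.

For small $\rho$ and large $i$, some minimizing $\tilde g_i$-geodesic between the corresponding balls has length less than $\rho$ inside $N_{2\rho}(Z)$. It therefore misses $N_\rho(Z)$. Pass to a limit curve and join its ends to $p$ and $q$. Its length tends to $d(p,q)$ as $\epsilon$ and the radii of the balls tend to zero. ∎

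Call $\mathbb R^j\times\{\text{vertex}\}$ the *axis* of $\mathbb R^j\times C(Y)$. At a point off the axis, a tangent space splits off $\mathbb R^{j+1}$. If it is also a cone, it has the form $\mathbb R^{j+1}\times C(Y')$.

**Proposition 3.8 (No singularities of codimension less than four).** *A blowup limit $X=\mathbb R^{m-l}\times C(Y)$ with $l\le3$ is $\mathbb R^m$.*

*Proof.* We use induction on $l$. By (3.2), $Y$ is empty exactly when $l=0$, which settles that case.

For $l\ge1$, the inductive hypothesis and Proposition 3.6 show that all points off the axis are regular. So $Y$ is a closed Riemannian $(l-1)$-manifold, and the density at the vertex is $\mathrm v=|Y|/|S^{l-1}|$. It suffices to prove $\mathrm v\ge1$, because a cone with regular vertex is Euclidean.

If $l=3$, then $Y$ has curvature one, since $\mathcal R$ is Ricci flat. It is orientable, since $\mathcal R$ is. So it is a union of round spheres, and $\mathrm v\ge1$.

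Let $l\le2$. Denote by $a$ the projection to $\mathbb R^{m-l}$ and by $\varrho$ the distance to the axis. Approximate $(a,\varrho)$ uniformly by smooth, uniformly Lipschitz maps $(a_i,\varrho_i)$ on $B(x_i,5)$. Using a cutoff function and the smooth convergence, arrange that they equal $(a,\varrho)$ on $\{|a|\le2,\ \frac12\le\varrho\le2\}$. By Sard's theorem and the coarea formula, there are regular values $c_i$ with $|c_i|<1$ such that
$$\Sigma_i=\{a_i=c_i,\ \varrho_i\le1\}$$
has bounded volume. This is a compact oriented $l$-manifold, and its boundary is a copy of $Y$.

If $l=1$, it follows that $Y$ has an even number of points. So $\mathrm v\ge1$.

If $l=2$, Lemma 3.7 applied to the axis shows that $Y$ is connected. So it is a circle of length $2\pi\mathrm v$. In the rescaled metrics, Stokes' formula gives
$$\Big|\int_{\Sigma_i}Ric\Big|\le\frac{|\lambda_i|}{k_i}|\Sigma_i|+\sup|\nabla u_i|\,|\partial\Sigma_i|\to0 .$$
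Hence the canonical bundle of the limit has trivial holonomy around the circle.

The holonomy of the tangent bundle is the identity on $\mathbb R^{m-2}$ and the rotation by $2\pi\mathrm v$ on the normal plane. It commutes with $J$, so its complex determinant is $e^{\pm2\pi\sqrt{-1}\,\mathrm v}$. Thus $\mathrm v$ is a positive integer. ∎

**Theorem 3.9 (Volume estimate).** *Every limit space has $\dim_{\mathcal H}\mathcal S\le m-4$. For $0<\alpha<4$, every rescaled slice satisfies*
$$|\{\mathbf r\le\rho\}\cap B(x,1)|\le C_\alpha\rho^\alpha .$$
*Consequently, in every limit space,*
$$\mu(N_\rho(\mathcal S)\cap B(p,1))\le\mu(\{\mathbf r<\rho\}\cap B(p,1))\le C_\alpha\rho^\alpha .$$

*Proof.* Put $s=m-\alpha$. We first use Federer's dimension reduction. Suppose $\mathcal H^s(\mathcal S)>0$. At $\mathcal H^s$-almost every point of $\mathcal S$, the upper density of $\mathcal S$ for the content $\mathcal H^s_\infty$ is positive. Under a blowup, limits of singular points are singular, by Corollary 3.3 and Proposition 3.6(iii). So the singular set of some tangent cone again has positive $\mathcal H^s$-measure.

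As long as the axis has dimension less than $s$, we can repeat this at a point off the axis. We reach a singular blowup limit $\mathbb R^j\times C(Y)$ with $j\ge s>m-4$. This contradicts Proposition 3.8.

Next we claim that there is $\theta\in(0,1)$ such that, in every rescaled slice, the set $\{\mathbf r\le\theta\}\cap B(x,1)$ has a finite cover by balls with $\sum r_j^s\le\frac12$. Otherwise take counterexamples with $\theta_i\to0$ and pass to a limit. The compact set $\mathcal S\cap\bar B(x,1)$ has such a cover by open balls. Since $\mathbf r$ converges uniformly, nearby balls give a cover for large $i$, a contradiction.

Now fix $\rho\le\theta$ and start with $B(x,1)$. Whenever a ball has radius $r\ge\rho/\theta$, apply the claim at scale $r$, and replace the ball by the resulting cover of its intersection with $\{\mathbf r\le\rho\}$. Radii decrease by a definite factor, so the process stops. The final balls have $r_j<\rho/\theta$ and $\sum r_j^s\le1$. Their total volume is at most $C\sum r_j^m\le C(\rho/\theta)^\alpha$. ∎

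In particular $\mu(\mathcal S)=0$. By Lemma 3.7, every limit space is the metric completion of its regular part.

## 4. Line bundle structure and variety structure

### 4.1 Peak sections

Let the factors $k_i$ be integers. The curvatures of the bundles $L_i^{k_i}$ converge smoothly over $\mathcal R$. So along a subsequence and modulo gauge, these bundles converge to a Hermitian holomorphic line bundle $\bar L$ on $\mathcal R$, whose curvature is the limit Kähler form. Let $\Gamma_k$ be the space of bounded, square integrable, holomorphic sections of $\bar L^k$. We always take $kk_i\ge2A$.

**Lemma 4.1 (Sections on a limit).**

*(i) Let $\xi$ be a bounded, locally Lipschitz section of $\bar L^k$ over $\mathcal R$, with $\xi,\bar\partial\xi\in L^2$. Then some $\sigma\in\Gamma_k$ satisfies $\|\sigma-\xi\|_{L^2}\le C\|\bar\partial\xi\|_{L^2}$, with $C$ independent of $k$.*

*(ii) Every $\sigma\in\Gamma_k$ is the limit over $\mathcal R$ of sections $\sigma_i\in H^0(M_i,L_i^{kk_i})$ with $\|\sigma_i\|_{L^2}\to\|\sigma\|_{L^2}$. In particular, $|\sigma|$ extends to a Lipschitz function on $X$, $|\sigma_i|\to|\sigma|$ locally uniformly, and $\sup|\sigma|\le Ck^{n/2}\|\sigma\|_{L^2}$.*

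*Proof.* Multiply a cutoff function at a large radius by a cutoff function of $\mathbf r/\rho$, with $\rho$ small. By Theorem 3.9 with $\alpha=3$, this gives functions $\chi_j\to1$, compactly supported in $\mathcal R$, with $\|\xi\nabla\chi_j\|_{L^2}\to0$.

Transplant $\chi_j\xi$ to $M_i$, letting $j\to\infty$ slowly. We obtain sections $\xi_i$ with
$$\|\xi_i\|_{L^2}\to\|\xi\|_{L^2},\qquad \|\bar\partial\xi_i\|_{L^2}\to\|\bar\partial\xi\|_{L^2}.$$
The curvature of $e^{-u_i}h_i^{kk_i}$ plus the Ricci form equals $(kk_i+\lambda_i)\omega_i\ge\frac12k_i\omega_i$. Since $u_i$ is bounded, Hörmander's theorem gives holomorphic sections $\sigma_i$ with $\|\sigma_i-\xi_i\|_{L^2}\le C\|\bar\partial\xi_i\|_{L^2}$.

By Lemma 2.1 these sections and their gradients are uniformly bounded. Any subsequential limit proves (i), and the case $\xi=\sigma$ proves (ii). ∎

**Proposition 4.2 (Partial $C^0$-estimate).** *For every $\epsilon>0$ there are $k\ge2A$ and $C_\epsilon$ with the following property. For every flow in $\mathscr K(n,A)$, every $t\in I$ and every $x\in M$, there is $\sigma_x\in H^0(M,L^k)$ with*
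$$|\sigma_x|(x)=1,\qquad |\sigma_x|\le\tfrac12\ \text{ outside }B(x,\epsilon),\qquad \|\sigma_x\|_{L^2}\le C_\epsilon .$$

*Proof.* It suffices to find $K$ such that there is always such a section with $k\le K$ and $L^2$-norm at most one. Indeed, we can then raise each section to a power, so that the degree becomes a fixed multiple of $K!$.

Suppose that $(M_i,t_i,x_i)$ admits no such section with $k\le i$. Pass to a limit and take a tangent cone $X$ at the base point. Call a bundle on $\mathcal R(X)$ *attainable* if it arises, together with $X$, as a blowup limit along a subsequence with integers $k_i\to\infty$ and $k_i/i\to0$. By diagonal arguments, an attainable bundle $\bar L$ exists, and limits of attainable bundles are attainable.

Let $\varrho$ be the distance to the vertex. On $\mathcal R$ we have $\nabla^2(\varrho^2/2)=g$. So the dilations are holomorphic and $\omega=\sqrt{-1}\partial\bar\partial(\varrho^2/2)$. Therefore $\bar L=L_0\otimes\Lambda$, where $L_0$ is trivial with $|1|^2=e^{-\varrho^2/2}$ and $\Lambda$ is flat and unitary.

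Replace $k_i$ by $jk_i$ and apply a dilation, which is homotopic to the identity. This shows that $L_0\otimes\Lambda^j$ is attainable for every $j\ge1$. In the compact group $\operatorname{Hom}(\pi_1(\mathcal R),S^1)$, some sequence of positive powers of $\Lambda$ tends to the identity. Hence $L_0$ is attainable.

Apply Lemma 4.1(ii) to the section $1$ of $L_0$. We get $\sigma_i\in H^0(M_i,L_i^{k_i})$ with $|\sigma_i|\to e^{-\varrho^2/4}$ and with convergent $L^2$-norms. So outside a large fixed ball of the rescaled metric, the $L^2$-norm of $\sigma_i$ is small. By the gradient bound and (2.1), $|\sigma_i|\le\frac13$ outside a slightly larger ball.

In the original metrics, the radius of this ball and the norm $\|\sigma_i\|_{L^2}$ tend to zero. Dividing $\sigma_i$ by $|\sigma_i|(x_i)$ gives a contradiction. ∎

**Corollary 4.3 (Separation of points).** *If $t\in I$ and $d_t(x,y)\ge\epsilon$, there is $\sigma\in H^0(M,L^k)$ with*
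$$\sigma(x)=0,\qquad |\sigma|(y)\ge\tfrac34,\qquad \|\sigma\|_{L^2}\le2C_\epsilon .$$
*Moreover $d_s(x,y)\ge c_\epsilon>0$ for every $s\in I$.*

*Proof.* Take $\sigma=\sigma_y-\frac{\sigma_y(x)}{\sigma_x(x)}\sigma_x$. At time $s$ it still vanishes at $x$. Its norm at $y$ is bounded below, and its $L^2$-norm is bounded above. Apply Lemma 2.1 at time $s$. ∎

### 4.2 Local variety structure

In this subsection $X$ is a limit of unscaled slices at a fixed time $s\in I$, and constants may depend on the local data chosen. The sections of Proposition 4.2 and Corollary 4.3 have limits in $\Gamma_k$ with the same properties.

For $\sigma_0\in\Gamma_k$, let $\mathcal A(\sigma_0)$ be the algebra of ratios $\sigma/\sigma_0^j$ with $\sigma\in\Gamma_{jk}$. By Lemma 4.1(ii), these are locally Lipschitz functions on $\{|\sigma_0|>0\}$. They separate the points of this set: if $\sigma\in\Gamma_l$ vanishes at one point but not at another, use $\sigma^k/\sigma_0^l$.

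Let $\mathcal O$ be the sheaf of continuous functions on $X$ that are holomorphic on $\mathcal R$.

**Lemma 4.4 (Approximation by ratios).** *Let $f$ be bounded and holomorphic on $B(p,2\epsilon)\cap\mathcal R$. Near $p$, it is a uniform limit of elements of some $\mathcal A(\sigma_0)$ with $|\sigma_0|(p)=1$. In particular, it extends continuously near $p$.*

*Proof.* Take $\sigma_0\in\Gamma_k$ with $|\sigma_0|(p)=1$ and $|\sigma_0|\le\frac12$ outside $B(p,\epsilon)$. Let $\beta$ be a Lipschitz cutoff function supported in $B(p,2\epsilon)$ and equal to one on $B(p,\epsilon)$.

The section $\xi_j=\beta f\sigma_0^j$ satisfies $\|\bar\partial\xi_j\|_{L^2}\le C2^{-j}$. By Lemma 4.1(i), there is $\sigma_j\in\Gamma_{jk}$ with $\|\sigma_j-\xi_j\|_{L^2}\le C2^{-j}$. Since $\xi_{j+1}=\sigma_0\xi_j$, Lemma 4.1(ii) gives
$$\sup|\sigma_{j+1}-\sigma_0\sigma_j|\le Cj^{n/2}2^{-j}.$$
So $\sigma_j/\sigma_0^j$ converges uniformly on $\{|\sigma_0|>\frac34\}$, and its $L^2$-limit there is $f$. ∎

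Applying the lemma to indicator functions shows that $U\cap\mathcal R$ is connected whenever $U$ is open and connected.

We recall two results of Shiffman [Sh] for a closed set $Z$ with $\mathcal H^{2n-1}(Z)=0$. The closure of a purely $n$-dimensional analytic set in the complement of $Z$ is analytic. On a complex $n$-manifold, locally bounded holomorphic functions extend across $Z$.

**Theorem 4.5 (Normality).** *$(X,\mathcal O)$ is a normal complex space of dimension $n$.*

*Proof.* We map a neighborhood of $p\in X$ onto an analytic set, and identify it with the normalization of that set.

*Step 1: a proper map.* Choose $\sigma_0$ with no zero on a small closed ball $\bar B$ about $p$, and write $\mathcal A=\mathcal A(\sigma_0)$. By compactness there is $F'\in\mathcal A^N$ with $F'(p)=0$ and $|F'|>1$ on $\partial B$. Let $U$ be the component of $B\cap\{|F'|<1\}$ containing $p$. Then $F'$ maps $U$ properly to the unit ball $\mathbb B^N$.

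Since $\mathcal A$ separates points, the constant rank theorem shows that some $n$ of its elements are coordinates at some point $q\in U\cap\mathcal R$. Adjoin these to $F'$. Adjoin finitely many more, so that the resulting map $F$ satisfies $F^{-1}(F(q))=\{q\}$. Then $F:U\to\Omega=\mathbb B^N\times\mathbb C^{N'}$ is proper and Lipschitz.

*Step 2: the image.* The set $Z=F(U\cap\mathcal S)$ is closed in $\Omega$, and $\mathcal H^{2n-1}(Z)=0$ by Theorem 3.9. The map $F$ is an immersion on a dense open subset of the connected manifold $U\cap\mathcal R$. Hence $U'=U\setminus F^{-1}(Z)$ is dense in $U$.

The holomorphic map $F:U'\to\Omega\setminus Z$ is proper. Its fibers are compact analytic sets whose points are separated by holomorphic functions, so they are finite. By the theorems of Remmert and Shiffman, $V=F(U)$ is an analytic set of pure dimension $n$. It is irreducible because $U\cap\mathcal R$ is connected.

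Remove from $V_{\rm reg}\setminus Z$ the thin analytic set of critical values of $F$. The remainder $V'$ is connected and dense in $V$, and $F$ is a finite covering over it. Points near $F(q)$ have only one preimage. So $F$ is biholomorphic over $V'$.

*Step 3: normalization.* Let $\pi:\tilde V\to V$ be the normalization. The restriction of $F$ to the manifold $U\cap\mathcal R$ lifts holomorphically to $\tilde V$ (cf. [GR, Chapter 8]). The map $\pi$ is finite, and every point of $U$ has arbitrarily small neighborhoods with connected regular part. So the lift extends to a continuous map $\tilde F:U\to\tilde V$, which is proper and surjective.

Let $O\subset\tilde V$ be open and $f\in\mathcal O(\tilde F^{-1}O)$. Then $f\circ\tilde F^{-1}$ is holomorphic over $V'$ and locally bounded on $O$. It extends across the critical values by Riemann's theorem, across $Z$ by Shiffman's theorem, and over $V_{\rm sing}$ by normality. By density, $f$ is the pullback of a holomorphic function on $O$.

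Taking $f\in\mathcal A$ shows that $\tilde F$ is injective. So $\tilde F$ is a homeomorphism, and it identifies the two sheaves. ∎

The next proposition identifies the singular set and also compares different times.

**Proposition 4.6 (Smooth points are regular at all times).** *Let $p$ be a manifold point of $(X,\mathcal O)$ and let $p_i\to p$. For large $i$ there are holomorphic charts $F_i:U_i\to\mathbb B^n$, converging near $p$ to a chart of $X$, with $F_i(p_i)\to0$. In these charts,*
$$C^{-1}\omega_{\rm Euc}\le\omega_i(t)\le C\omega_{\rm Euc}\quad\text{on }\tfrac12\mathbb B^n\times I,$$
*and all derivatives of $\omega_i(t)$ are uniformly bounded there. In particular, $\mathcal S$ is the singular locus of $(X,\mathcal O)$.*

*Proof.* By Lemma 4.4 and the Cauchy estimates, there are coordinates $z=(\sigma_1/\sigma_0,\dots,\sigma_n/\sigma_0)$ on a closed ball $\bar B(p,\epsilon)$, with all $\sigma_a\in\Gamma_k$. We may assume that $z(p)=0$ and that $|z|>1$ on the boundary of the ball.

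Approximate the sections by Lemma 4.1(ii), and let $F_i$ be the corresponding ratios. Put $U_i=B(p_i,\epsilon)\cap\{|F_i|<1\}$. For large $i$, the map $F_i:U_i\to\mathbb B^n$ is proper. On $U_i\times I$ we have
$$\omega_i(t)=\sqrt{-1}\partial\bar\partial\phi_i,\qquad \phi_i=-\tfrac1k\log|\sigma_{0,i}|^2_{h_i(t)},\qquad |\phi_i|\le C.$$
So $U_i$ contains no compact analytic set of positive dimension, and $F_i$ is finite.

Take $q\in\mathcal R$ near $p$. The fibers $F_i^{-1}(z(q))$ accumulate only at $q$, and near $q$ the maps $F_i$ converge smoothly to $z$. Hence $F_i$ has degree one and is biholomorphic.

Lemma 2.1 applies to the same sections at every $t\in I$. It bounds $|dF_i|_{g_i(t)}$, so $\omega_i(t)\ge c\,\omega_{\rm Euc}$. The function
$$\Psi=\log\frac{\omega_i(t)^n}{\omega_{\rm Euc}^n}-u_i+\lambda_i\phi_i$$
is pluriharmonic, and $\int_{\mathbb B^n}e^\Psi\le C|U_i|\le C$. By the mean value inequality, $\Psi\le C$ on $\frac34\mathbb B^n$. Together with the lower bound, this gives $\omega_i(t)\le C\omega_{\rm Euc}$ there.

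A Kähler Ricci flow that is uniformly equivalent to the Euclidean metric on a parabolic cylinder has interior bounds on all derivatives [SW, Corollary 1.2]. In particular the curvature radius at $p_i$ is bounded below, so $p\in\mathcal R$. Conversely, points of $\mathcal R$ are manifold points by the definition of $\mathcal O$. ∎

**Proposition 4.7 (Log terminal and projective).** *$X$ has log terminal singularities, and a power of $\bar L$ extends to a line bundle on $X$. If $X$ is compact, this bundle is ample and $X$ is projective.*

*Proof.* Fix an integer $a\ge A+1$ and put $\gamma=a-\lambda$. The metric $e^{u}h^a/\det g$ on $K_M\otimes L^a$ has curvature $\gamma\omega$. So this bundle polarizes the flow $\gamma\,\omega(t/\gamma)$, which lies in $\mathscr K(n,A')$ for some $A'=A'(n,A)$.

Apply Proposition 4.2 and Lemma 2.1 to both polarizations. For a common $k$, we get sections $\sigma_i$ of $L_i^k$ and $\sigma_i'$ of $(K_{M_i}\otimes L_i^a)^k$. Their norms are bounded above and below on a ball of fixed radius about $p_i$.

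A subsequence of the pluricanonical forms $\sigma_i'\sigma_i^{-a}$ converges to a nowhere vanishing form $\Theta$ of bounded norm on the regular part of a ball about $p$. Thus $kK_X$ is Cartier at $p$ and $\int|\Theta\wedge\bar\Theta|^{1/k}<\infty$. This is the analytic criterion for a log terminal singularity [EGZ, Lemma 6.4].

Let $k$ be given by Proposition 4.2 with $\epsilon=1$. The limit peak sections are local frames of $\bar L^k$ with transition functions in $\mathcal O$. They define the extension, and it is globally generated.

Suppose $X$ is compact, and let $\Phi:X\to\mathbb{CP}^N$ be the map defined by $\Gamma_k$. Each fiber lies in a set $\{|\sigma_0|>0\}$, whose points are separated by $\mathcal A(\sigma_0)$. So $\Phi$ is finite. Hence $\bar L^k=\Phi^*\mathcal O(1)$ is ample and $X$ is projective. ∎

## 5. The limit flow

*Proof of Theorem 1.1.* Let $(\bar M,d_0,\bar x)$ be a limit of $(M_i,g_i(0),x_i)$. By Theorem 4.5 and Proposition 4.6, it is a normal variety with regular part $\mathcal R$. It is irreducible because $\mathcal R$ is connected. Proposition 4.7 gives assertion 3.

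Apply Proposition 4.6 on an exhaustion of $(-\bar T,\bar T)$ by compact intervals. Along a subsequence, the flows converge smoothly on $\mathcal R\times(-\bar T,\bar T)$, under the embeddings chosen at time zero. The functions $u_i$ are locally bounded and solve $\Box u_i=\lambda_iu_i$. So they subconverge smoothly, and so do the metrics
$$h_i(t)=\exp\Big(-\int_0^tu_i\Big)h_i(0).$$
This defines the polarized flow on $\mathcal R$.

Fix $t$. By Corollary 4.3, the identity maps between $(M_i,g_i(0))$ and $(M_i,g_i(t))$ are uniformly equicontinuous in both directions. Since these are length spaces, bounded sets correspond uniformly. Hence every subsequence has a further subsequence along which the distances $d_{g_i(t)}$ converge locally uniformly to a distance $d_t$ on $\bar M$, inducing the same topology. So $(\bar M,d_t)$ is a limit space at time $t$, with the same approximation maps.

By Proposition 4.6, its regular set contains $\mathcal R$. Exchanging the two times shows that it equals $\mathcal R$. By Lemma 3.7 and Theorem 3.9, $(\bar M,d_t)$ is the completion of $(\mathcal R,\bar g(t))$. Thus $d_t$ does not depend on the further subsequence, and the whole sequence converges. This proves assertion 1.

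Assertion 2 follows from Proposition 3.6 and Theorem 3.9, applied to $(\bar M,d_t)$. ∎

## 6. Application to anti-canonical flows

*Proof of Corollary 1.2.* Here $L=K_M^{-1}$ and $\lambda=1$. Perelman's estimates [ST] bound $R$, $\operatorname{osc}u$, $|\nabla u|$ and the diameter, and give (2.1). So the proof of Theorem 1.1 applies. The limit is compact and $\bar L=K_{\mathcal R}^{-1}$, so it is a $\mathbb Q$-Fano variety.

Add a function of time to $u$ so that $d\nu=e^{-u}dv/\mathrm{Vol}(M)$ is a probability measure. Put
$$a=\int u\,d\nu,\qquad w=u-a,\qquad P=\bar\partial^*\bar\partial-1,$$
with the adjoint taken in $L^2(\nu)$. Futaki's Bochner identity [Fu] reads
$$\|\bar\nabla\bar\nabla f\|^2=\|Pf\|^2+\langle Pf,f\rangle. \tag{6.1}$$
It shows that $P\ge0$ on functions of mean zero.

We have $\partial_tu=\frac12\Delta u+w$ and $\partial_t\,d\nu=-w\,d\nu$, so $a'=\langle Pw,w\rangle\ge0$. Since $a$ is bounded, the integral of $a'$ over $s_i+I$ tends to zero.

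The Cauchy–Schwarz inequality for $P$ gives $|\langle Pw,\beta\rangle|\le\sqrt{a'}\,\|\nabla\beta\|$ for every test function $\beta$. Thus $Pw$ tends to zero weakly, and hence smoothly, on $\mathcal R\times I$. Moreover
$$Pw=-\tfrac12\Delta u+\tfrac12|\nabla u|^2-w$$
is bounded, and small neighborhoods of $\mathcal S$ have small volume. So $Pw\to0$ in $L^2$ over space and time.

By (6.1), the gradient of the limit Ricci potential is holomorphic. Together with (2.2), this is the soliton equation $Ric+\nabla^2\bar u=\bar g$. ∎
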